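# The Lefschetz standard conjecture for varieties of $K3^{[n]}$-type, without hyperholomorphic sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Charles and Markman that projective varieties of $K3^{[n]}$-type satisfy the standard conjectures. Like Markman's later proof, it starts from a vector bundle that is the kernel of a derived equivalence. The self-extensions of each member of this family of bundles form an exterior algebra. From this one fact we deduce both that the kernel produces a dual Lefschetz operator and that its projectivization deforms. The argument needs no slope stability, no hyperholomorphic or twisted sheaves, no monodromy computation, and neither the Looijenga–Lunts–Verbitsky algebra nor its derived invariance.

## 1. Introduction

We work over $\mathbb C$. A *hyperkähler manifold* is an irreducible holomorphic symplectic manifold. It is of *$K3^{[n]}$-type* if it can be deformed, through such manifolds, to the Hilbert scheme $S^{[n]}$ of a K3 surface.

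**Theorem 1** (Charles–Markman [CM]). *Let $Z$ be a smooth projective variety of $K3^{[n]}$-type and $h$ an ample class. For every $k\le 2n$, the inverse of*
$$h^{2n-k}\cup{}:H^k(Z,\mathbb Q)\to H^{4n-k}(Z,\mathbb Q)$$
*is induced by an algebraic cycle on $Z\times Z$ with rational coefficients.*

All the standard conjectures for $Z$ follow [Kl].

### Known proofs

The proof in [CM] transports a twisted reflexive sheaf along twistor lines [M2]. It then uses Markman's theorems on the generators of the cohomology ring and on the monodromy of moduli spaces of sheaves.

The simplest previous proof I know is Markman's [M3, §1.2]. It has four steps.

1. Construct a vector bundle $E$ on a product of two Hilbert schemes which is the kernel of a derived equivalence.
2. Show that its normalized Mukai vector conjugates Lefschetz operators to dual Lefschetz operators. This uses the structure of the Looijenga–Lunts–Verbitsky algebra [LL] and Taelman's theorem on its derived invariance [Ta]. The latter rests on the Kontsevich–Duflo theorem for Hochschild cohomology and homology.
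3. Prove that $E$ is slope stable.
4. Transport $E$, as a twisted bundle, along chains of twistor lines in a moduli space of Hodge-isometric pairs. This uses Verbitsky's hyperholomorphic bundles [V1], and hence the Uhlenbeck–Yau theorem.

Foster [Fo] extends this to any deformation type possessing a slope-stable locally free kernel, under a parity hypothesis. He first deforms the kernel locally, using a twisted semiregularity theorem, and then uses twistor lines.

### What is new

We keep step 1 and replace the rest.

- Step 2 becomes a computation in an exterior algebra (Lemma 3). It gives one dual Lefschetz operator, and Hodge rotations then give the others.
- Steps 3 and 4 become the vanishing of one cohomology group, read off from a Leray spectral sequence (Lemma 4). Only *small* deformations of $\mathbb P(E)$ are needed, because algebraicity spreads through a connected polarized family.

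The deep results that we quote are the derived McKay correspondence, which step 1 already requires, and two foundational theorems on hyperkähler manifolds: the projectivity criterion and the global Torelli theorem. Twistor lines occur in the proofs of those foundations, but we transport no sheaf or cycle along them. No result of [CM], [M2], [M3], [Fo] or [Ta] is used.

Several ideas are borrowed. The construction of $E$, and the idea of conjugating a Lefschetz operator by it, are Markman's [M3]. That equivalences can exchange $H^2(\mathcal O)$ with bivectors, and that their kernels deform, is familiar from Hochschild cohomology [To, Ta]. Generating an orthogonal group by Hodge rotations goes back to Verbitsky and to [LL]. Deforming locally and then specializing is the method of [Bl] and [AT].

## 2. Conventions and quoted results

An operator between the cohomologies of smooth projective varieties is *algebraic* if it is induced by a cycle with rational coefficients. Composites of algebraic operators are algebraic. So are their homogeneous components, as one sees by sorting the cycle by codimension.

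On a manifold of complex dimension $2n$, let $L_a$ be cup product with $a\in H^2$, and let $\mathsf H$ act on $H^k$ by $k-2n$. For $h$ ample, there is a unique operator $\Lambda_h$ of degree $-2$ with $[L_h,\Lambda_h]=\mathsf H$. It is defined over $\mathbb Q$.

**It suffices to prove that $\Lambda_h$ is algebraic.** Indeed, $u=\Lambda_h^{2n-k}L_h^{2n-k}$ is an automorphism of $H^k$ by $\mathfrak{sl}_2$-theory. By Cayley–Hamilton, $u^{-1}$ is a rational polynomial in $u$. So the inverse $u^{-1}\Lambda_h^{2n-k}$ of $L_h^{2n-k}$ is then algebraic.

Besides textbook facts on Fourier–Mukai functors [H2], we use the following.

**(A) Hyperkähler manifolds** [Be, H1]. The Beauville–Bogomolov form $(\ ,\ )$ on $H^2(X,\mathbb R)$ is deformation invariant and has signature $(3,b_2-3)$. Kähler classes have positive square. If $\sigma$ is the symplectic form, the *period* $\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$ is an oriented positive plane with orthogonal complement $H^{1,1}(X,\mathbb R)$. The Kuranishi space is smooth, and the period map to the Grassmannian of oriented positive planes is a local isomorphism. The period map is surjective on each connected component of the marked moduli space; we need this only for K3 surfaces. Finally, $X$ is projective if it has a rational $(1,1)$-class of positive square.

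**(B) Global Torelli** ([V2, H3], in the form [M1, §7.1]). Let $\mathfrak M$ be a connected component of the moduli space of marked hyperkähler manifolds. Let $h$ be a lattice vector with $(h,h)>0$. The oriented positive planes in $h^\perp$ form two connected components, exchanged by reversing the orientation. The locus $\mathfrak M_h\subset\mathfrak M$ where $h$ is ample is connected. It is open and dense in the preimage of one of the two components, which we call $\Omega_h^+$.

**(C) The McKay correspondence** [BKR, Ha]. Let $S$ be a smooth projective surface. Let $I$ be the reduced fibre product of $S^{[n]}$ and $S^n$ over $S^n/\mathfrak S_n$, with projections $\rho$ and $\mu$. Then $\rho$ is finite and flat, and
$$\Psi=R\mu_*\rho^*:D^b(S^{[n]})\to D^b_{\mathfrak S_n}(S^n)$$
is an equivalence. Moreover, if $U$ is the kernel of an autoequivalence of $D^b(S)$, then $U^{\boxtimes n}$ induces an autoequivalence of $D^b_{\mathfrak S_n}(S^n)$ [Pl].

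**(D) Deformations of maps** [Ho, §8]. Let $f:P\to M$ be a holomorphic map of compact complex manifolds. Deformations are taken over a ball, which may be shrunk.

1. Suppose that $H^i(P,T_P)\to H^i(P,f^*T_M)$ is surjective for $i=1$ and injective for $i=2$. Then every deformation of $M$ extends to a deformation of $f:P\to M$. In particular, this holds if $f$ is a submersion whose relative tangent bundle satisfies $H^2(P,T_f)=0$.
2. Suppose that $f_*\mathcal O_P=\mathcal O_M$ and $R^1f_*\mathcal O_P=0$. Then every deformation of $P$ extends to a deformation of $f:P\to M$.

## 3. Fourier–Mukai bundles

Let $X$ and $Y$ be projective hyperkähler manifolds of dimension $2n$. A *Fourier–Mukai bundle* is a vector bundle $E$ on $X\times Y$ which is the kernel of an equivalence $D^b(X)\to D^b(Y)$. The inverse then has kernel $E^\vee[2n]$, and $E$ also defines an equivalence from $D^b(Y)$ to $D^b(X)$.

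**Lemma 2** (compare [M3]). *For every projective K3 surface $S$, there is a Fourier–Mukai bundle on $S^{[n]}\times S^{[n]}$.*

*Proof.* The ideal of the diagonal is the kernel of an autoequivalence $\Theta$ of $D^b(S)$, a shift of the spherical twist by $\mathcal O_S$ [H2, §8.1]. It sends a globally generated sheaf $A$ without higher cohomology to $\ker(H^0(A)\otimes\mathcal O_S\to A)$.

Let $\mathcal O_S(1)$ be very ample. The equivalence $\Theta\circ(\mathcal O_S(1)\otimes-)\circ\Theta$ sends each skyscraper sheaf $\mathcal O_s$ to
$$\ker\bigl(H^0(\mathcal I_s(1))\otimes\mathcal O_S\to\mathcal I_s(1)\bigr).$$
This sheaf is locally free, since $\mathcal I_s$ has projective dimension one. Hence the kernel $U$ of the equivalence is a vector bundle.

In the notation of (C), the functor $\Psi'=(\rho_*L\mu^*-)^{\mathfrak S_n}$ is also an equivalence, because adjunction gives $\Psi'(A)\cong\Psi^{-1}(A^\vee)^\vee$ (see also [Kr]). By base change and the projection formula, the equivalence $\Psi'\circ\Phi_{U^{\boxtimes n}}\circ\Psi$ has kernel
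$$E=\bigl((\rho\times\rho)_*(\mu\times\mu)^*U^{\boxtimes n}\bigr)^{\mathfrak S_n}.$$
Since $\rho\times\rho$ is finite and flat, $E$ is a direct summand of a vector bundle. ∎

Until the end of §6, fix any Fourier–Mukai bundle $E$ on $X\times Y$. Let $r$ be its rank. Write $\mathcal A=\mathcal End(E)=\mathcal O\oplus\mathcal A_0$, where $\mathcal A_0$ is the traceless part.

**The exterior algebra.** For $x\in X$, put $E_x=E|_{\{x\}\times Y}$. The equivalence gives an isomorphism of algebras
$$\textstyle\bigwedge^*T_xX=\operatorname{Ext}^*(\mathcal O_x,\mathcal O_x)\xrightarrow{\ \sim\ }H^*(Y,\mathcal End\,E_x).$$
In degree one it is the Kodaira–Spencer map of the family $(E_x)$ [Br, Lemma 4.4]. The same holds with $X$ and $Y$ exchanged. By cohomology and base change, the Kodaira–Spencer maps therefore induce isomorphisms of sheaves of algebras
$$\textstyle\bigwedge^*T_X\cong R^*\mathrm{pr}_{X*}\mathcal A,\qquad \bigwedge^*T_Y\cong R^*\mathrm{pr}_{Y*}\mathcal A.\tag{1}$$

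**The correspondence.** Put $\kappa(E)=\operatorname{ch}(E)e^{-c_1(E)/r}$, and let
$$F:H^*(X,\mathbb Q)\to H^*(Y,\mathbb Q)$$
be the operator it induces. The classes $\operatorname{ch}(E)\sqrt{\operatorname{td}_{X\times Y}}$ and $\operatorname{ch}(E^\vee)\sqrt{\operatorname{td}_{X\times Y}}$ induce mutually inverse operators [H2, §5.2]. Also, $c_1(E)$ is a sum of classes pulled back from $X$ and $Y$. Hence $F$ is invertible, and
$$F^{-1}\text{ is induced by }\kappa(E^\vee)\operatorname{td}_{X\times Y}.\tag{2}$$

For $b\in H^2(Y,\mathbb C)$, define an operator on $H^*(X,\mathbb C)$ by
$$N_b=\text{the sum of the components of negative degree of }F^{-1}L_bF.$$
The linear map $b\mapsto N_b$ is defined over $\mathbb Q$, and it is **injective**. Indeed, if $N_b=0$, then $F^{-1}L_bF$ multiplies the point class by some scalar $c$, so $(b-c)\cup F[\mathrm{pt}]=0$. The class $F[\mathrm{pt}]$ has constant term $r$ and is therefore a unit. Thus $b=0$.

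## 4. One dual Lefschetz operator

**Lemma 3.** *There are classes $a_0\in H^2(X,\mathbb R)$ and $b_0\in H^2(Y,\mathbb R)$ of positive square such that $N_{b_0}$ has degree $-2$ and $[L_{a_0},N_{b_0}]=\mathsf H$.*

*Proof.* Let $\sigma_Y$ be a symplectic form on $Y$. The class $\bar\sigma_Y\cdot\mathrm{id}_E$ defines a section of $R^2\mathrm{pr}_{X*}\mathcal A$, which is nonzero because its trace is $r\bar\sigma_Y$. By (1), this section is a nonzero holomorphic bivector $\eta$ on $X$. Let $i_\eta:\Omega^p_X\to\Omega_X^{p-2}$ be contraction with $\eta$. We will show that
$$N_{\bar\sigma_Y}=i_\eta\quad\text{on }H^*(X,\mathbb C)=\textstyle\bigoplus H^q(X,\Omega_X^p).\tag{3}$$

*Step 1: factoring $F$.* Let $\nabla$ be the Chern connection of a Hermitian metric on $E$. Let $\theta$ be $\sqrt{-1}/2\pi$ times the traceless part of its curvature, so that $\kappa(E)=\operatorname{tr}e^\theta$. The holomorphic splitting $\Omega^1_{X\times Y}=\Omega^1_X\oplus\Omega^1_Y$ gives $\theta=\theta_X+\theta_Y$, and both terms are $\bar\partial$-closed.

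The commutator $[\theta_Y,\theta_X]=[\theta,\theta_X]$ is a constant multiple of $\nabla^2\theta_X=\bar\partial\nabla^{1,0}\theta_X$. Hence $e^\theta=e^{\theta_Y}e^{\theta_X}$ in $\mathcal A$-valued Dolbeault cohomology.

For a form $\alpha$ on $X$, put
$$\iota(\alpha)=[e^{\theta_X}\alpha]_{\rm top},$$
where "top" denotes the part of degree $2n$ in the holomorphic differentials of $X$. Only this part survives integration over $X$. So in Dolbeault cohomology,
$$F(\alpha)=\int_X\operatorname{tr}\bigl(e^{\theta_Y}\iota(\alpha)\bigr).\tag{4}$$

Place the $(p,q)$-forms on $X$ in degree $2n-p+q$. Then $\iota$ is an $\mathcal O_X$-linear map of Dolbeault complexes, and so defines a morphism in the derived category
$$\iota:\ K:=\bigoplus_p\Omega_X^p[p-2n]\longrightarrow R\,\mathrm{pr}_{X*}\mathcal A\otimes\Omega_X^{2n}.$$

*Step 2: $\iota$ on cohomology sheaves.* By (1) these sheaves are locally free, and we may compute in the fibre at a point $x$. Take local coordinates $z_1,\dots,z_{2n}$ at $x$. The restriction of the Atiyah class to $\{x\}\times Y$ gives the Kodaira–Spencer map [HL, §10.1]. Removing the trace does not affect this, since $H^1(Y,\mathcal O_Y)=0$. Thus $\theta_X$ restricts to $\sum_k e_k\,dz_k$, where, up to a common nonzero constant, $e_k\in H^1(Y,\mathcal End\,E_x)$ is the Kodaira–Spencer class of $\partial/\partial z_k$.

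By (1), we are computing in the exterior algebra on the $4n$ generators $e_k,dz_k$. There $e^{\theta_X}=\prod_k(1+e_k\,dz_k)$. Hence $\iota(dz_J)=\pm e_{J^c}\,dz_1\cdots dz_{2n}$ for each subset $J\subset\{1,\dots,2n\}$. So $\iota$ is a quasi-isomorphism.

Let $\partial_k$ be contraction with $\partial/\partial z_k$, an odd derivation of this algebra. The element
$$\partial_k(e^{\theta_X}\alpha)=-e_ke^{\theta_X}\alpha+e^{\theta_X}\partial_k\alpha$$
has no top part. Therefore $\iota(\partial_k\alpha)=e_k\,\iota(\alpha)$.

After rescaling $\eta$ by a constant, we have $\bar\sigma_Y\cdot\mathrm{id}=\sum c_{kl}e_ke_l$ and $i_\eta=\sum c_{kl}\partial_k\partial_l$ with the same coefficients. It follows that $\iota\circ i_\eta=\bar\sigma_Y\cdot\iota$ on cohomology sheaves.

*Step 3: proof of (3).* Consider the morphism $\nu=\iota^{-1}\circ\bar\sigma_Y\circ\iota:K\to K[2]$. By (4), it acts on the hypercohomology $\mathbb H^*(K)=H^*(X,\mathbb C)$ as $F^{-1}L_{\bar\sigma_Y}F$.

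The components of any morphism $K\to K[2]$ lie in the groups
$$\operatorname{Ext}^m(\Omega_X^p,\Omega_X^{p+m-2}),\qquad m\ge0.$$
Such a component maps $H^{p,q}$ to $H^{p+m-2,\,q+m}$, so it has degree $2m-2$. The components with $m=0$ are the induced maps on cohomology sheaves. By Step 2, they vanish for $\nu-i_\eta$. Hence $\nu-i_\eta$ has no component of negative degree, which proves (3).

*Step 4: the commutator.* Since $h^0(\bigwedge^2T_X)=1$, the bivector $\eta$ is inverse to a symplectic form $\sigma_X$. In a suitable frame,
$$\sigma_X=\sum_{j=1}^n dz_{2j-1}dz_{2j},\qquad i_\eta=\sum_{j=1}^n\partial_{2j}\partial_{2j-1}.$$
This gives $[L_{\sigma_X},i_\eta]=p-n$ on $\Omega_X^p$. Clearly $[L_{\bar\sigma_X},i_\eta]=0$. Using (3) and its complex conjugate, we obtain on $H^{p,q}(X)$
$$[L_{\sigma_X+\bar\sigma_X},N_{\bar\sigma_Y}]=p-n,\qquad [L_{\sigma_X+\bar\sigma_X},N_{\sigma_Y}]=q-n.$$
Add these identities, and take $a_0=\sigma_X+\bar\sigma_X$ and $b_0=\sigma_Y+\bar\sigma_Y$. ∎

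## 5. Deforming the correspondence

Let $(X_t)_{t\in B}$ be the Kuranishi family of $X=X_0$, over a small ball. In any family over $B$, we identify the cohomology rings of the fibres by parallel transport.

**Lemma 4.** *After shrinking $B$, there is a deformation $(Y_t)_{t\in B}$ of $Y$ such that $\kappa(E)$ is a sum of Hodge classes on every $X_t\times Y_t$. If $X_t$ and $Y_t$ are projective, then $F$ and $F^{-1}$ are induced by algebraic cycles on $X_t\times Y_t$.*

*Proof.* Let $\pi=(f,g):P\to X\times Y$ be the bundle of lines in $E$. We claim that
$$H^2(P,T_f)=0.\tag{5}$$

Apply $Rg_*$ to the sequence $0\to T_\pi\to T_f\to g^*T_Y\to0$. We have $R\pi_*T_\pi=\mathcal A_0$ and $R^ig_*g^*T_Y=T_Y\otimes H^i(X,\mathcal O_X)$. Moreover, $\mathrm{pr}_{Y*}\mathcal A_0=0$ by (1), while $H^1(X,\mathcal O_X)=0$ and $H^2(X,\mathcal O_X)\cong\mathbb C$. We get exact sequences
$$0\to g_*T_f\to T_Y\to R^1\mathrm{pr}_{Y*}\mathcal A_0\to R^1g_*T_f\to0,$$
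$$0\to R^2\mathrm{pr}_{Y*}\mathcal A_0\to R^2g_*T_f\to T_Y.$$

The middle arrow of the first sequence is the Kodaira–Spencer map. It is an isomorphism by (1), so $g_*T_f=R^1g_*T_f=0$.

Again by (1), $\bigwedge^2T_Y\cong\mathcal O_Y\oplus R^2\mathrm{pr}_{Y*}\mathcal A_0$. Since $h^0(\bigwedge^2T_Y)=1$, the second summand has no nonzero global section. Neither does $T_Y$. The second sequence and the Leray spectral sequence now give
$$H^2(P,T_f)=H^0(Y,R^2g_*T_f)=0.$$

By (5) and (D1), $f$ extends to a family of maps $P_t\to X_t$ over $B$. We have $g_*\mathcal O_P=\mathcal O_Y$ and $R^1g_*\mathcal O_P=0$, so by (D2), $g$ extends to a family of maps $P_t\to Y_t$. Shrink $B$ so that the following open conditions hold: $X_t$ and $Y_t$ are hyperkähler, $\pi_t:P_t\to X_t\times Y_t$ is a submersion, and $\det T_{\pi_t}$ is relatively ample.

Put $\xi_t=c_1(T_{\pi_t})/r$. The classes
$$s_j=\pi_{t*}(\xi_t^{\,r-1+j})$$
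are independent of $t$, and they are Hodge classes on every $X_t\times Y_t$. If $X_t$ and $Y_t$ are projective, then so is $P_t$, and the $s_j$ are algebraic.

At $t=0$ we have $\xi_0=c_1(\mathcal O_P(1))+\pi^*c_1(E)/r$. So the $s_j$ are the Segre classes of the formal twist $E\otimes(\det E)^{-1/r}$, whose Chern character is $\kappa(E)$. Hence $\kappa(E)$ and $\kappa(E^\vee)$ are rational polynomials in the $s_j$. Together with (2), this proves the lemma. ∎

## 6. The conjecture near $X$

**Proposition 5.** *For every $t\in B$ and every ample class $h$ on $X_t$, the operator $\Lambda_h$ is algebraic on $X_t$.*

*Proof.* For $s\in B$ and $|z|=1$, let $C_s(z)$ act by $z^{p-q}$ on both $H^{p,q}(X_s)$ and $H^{p,q}(Y_s)$. Let $G$ be the group generated by all the $C_s(z)$. It acts on $H^*(X,\mathbb R)$ and $H^*(Y,\mathbb R)$ by graded ring automorphisms preserving the Beauville–Bogomolov forms. By Lemma 4, $F$ is $G$-equivariant. Therefore
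$$\gamma L_a\gamma^{-1}=L_{\gamma a},\qquad\gamma N_b\gamma^{-1}=N_{\gamma b}\qquad(\gamma\in G).\tag{6}$$

Put $V=H^2(X,\mathbb R)$. The circle $C_s$ rotates the period plane $\langle u,v\rangle\subset V$ of $X_s$ and fixes its orthogonal complement. Its infinitesimal generator is thus a nonzero multiple of $u\wedge v\in\bigwedge^2V=\mathfrak{so}(V)$. By (A), these planes fill an open subset of the Grassmannian, so the generators span $\mathfrak{so}(V)$. Hence the image of $G$ contains the identity component of $SO(V)$. In particular, $G$ acts transitively on the connected quadric $\{a\in V:(a,a)=1\}$.

We can therefore write $h=\lambda\,\gamma a_0$, with $\lambda>0$ and $\gamma\in G$. Put $b=\lambda^{-1}\gamma b_0$, so that $(b,b)>0$. By Lemma 3 and (6), $N_b$ has degree $-2$ and $[L_h,N_b]=\mathsf H$. That is,
$$\Lambda_h=N_b.$$

The operator $\Lambda_h$ is rational. It commutes with $C_t$, because $C_t$ fixes $h$. The map $b\mapsto N_b$ is injective, defined over $\mathbb Q$, and $G$-equivariant. So $b$ is rational and fixed by $C_t$, which means that it is a rational $(1,1)$-class on $Y_t$.

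Since $(b,b)>0$, the manifold $Y_t$ is projective by (A). Then $L_b$ is algebraic by the Lefschetz $(1,1)$-theorem, and $F^{\pm1}$ are algebraic by Lemma 4. Hence $F^{-1}L_bF$ is algebraic, and so is its component $\Lambda_h$ of degree $-2$. ∎

## 7. Proof of Theorem 1

The theorem is trivial for K3 surfaces, so let $n\ge2$. For every K3 surface $S$ there is an orthogonal decomposition of Hodge structures
$$H^2(S^{[n]},\mathbb Z)=H^2(S,\mathbb Z)\oplus\mathbb Z\delta,\qquad(\delta,\delta)=2-2n,$$
compatible with deformations of $S$ [Be]. A marking of $S$ by the K3 lattice $\Gamma$ thus gives a marking of $S^{[n]}$ by $\Gamma\oplus\mathbb Z\delta$.

Choose a marked K3 surface $S_0$, and mark $Z$ by parallel transport from $S_0^{[n]}$. Then $Z$ and $S_0^{[n]}$ lie in the same component $\mathfrak M$, and $Z\in\mathfrak M_h$.

*The operator $\Lambda_h$ is algebraic on a nonempty open subset of $\mathfrak M_h$.* Write $h=h'+m\delta$ with $h'\in\Gamma$. Then $(h',h')\ge(h,h)>0$. Since $\Gamma$ has signature $(3,19)$, there is a positive plane in $\Gamma_{\mathbb R}$ orthogonal to $h'$, and hence to $h$. Orient it so that it lies in $\Omega_h^+$.

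By (A), this plane is the period of a marked deformation $S$ of $S_0$. The surface $S$ is projective, because $h'$ is an integral $(1,1)$-class of positive square. The marked manifold $X=S^{[n]}$ lies in $\mathfrak M$ and has its period in $\Omega_h^+$. By (B), it lies in the closure of $\mathfrak M_h$.

By Lemma 2, Proposition 5 applies to $X$. The ball $B$ is an open neighbourhood of $X$ in $\mathfrak M$. So $B\cap\mathfrak M_h$ is a nonempty open subset of $\mathfrak M_h$ on which $\Lambda_h$ is algebraic.

*It is algebraic on all of $\mathfrak M_h$.* Cover $\mathfrak M_h$ by balls $W$ carrying smooth projective families polarized by $h$, namely the polarized Kuranishi families. Over such a ball, the class of $\Lambda_h$ is flat, since it depends only on $h$ and the cohomology ring.

The set of points of $W$ where a flat class is algebraic is a countable union of closed analytic subsets. Indeed, the relative Hilbert scheme has countably many components, each proper over $W$, and the set is a union of images of finite fibre products of these components. By Baire's theorem, if this set contains a nonempty open subset of $W$, then it equals $W$.

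Since $\mathfrak M_h$ is connected, $\Lambda_h$ is algebraic at every point of $\mathfrak M_h$. In particular, it is algebraic on $Z$. ∎

**Remark.** Lemmas 3 and 4 and Proposition 5 hold for every deformation type. When $b_2>3$, each component of the polarized moduli space is dense in the moduli space of all deformations [AV, Theorem 1.7], so it meets the image of $B$. The second half of the proof above then shows that a single Fourier–Mukai bundle on $X\times Y$ implies the standard conjectures for all projective deformations of $X$. This is the criterion of [Fo, §1.3] without its stability and parity hypotheses.

## References

[AT] N. Addington, R. Thomas, *Hodge theory and derived categories of cubic fourfolds*, Duke Math. J. 163 (2014).

[AV] S. Anan'in, M. Verbitsky, *Any component of moduli of polarized hyperkähler manifolds is dense in its deformation space*, J. Math. Pures Appl. 101 (2014); arXiv:1008.2480.

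[Be] A. Beauville, *Variétés kählériennes dont la première classe de Chern est nulle*, J. Differential Geom. 18 (1983).

[Bl] S. Bloch, *Semi-regularity and de Rham cohomology*, Invent. Math. 17 (1972).

[Br] T. Bridgeland, *Equivalences of triangulated categories and Fourier–Mukai transforms*, Bull. London Math. Soc. 31 (1999).

[BKR] T. Bridgeland, A. King, M. Reid, *The McKay correspondence as an equivalence of derived categories*, J. Amer. Math. Soc. 14 (2001).

[CM] F. Charles, E. Markman, *The standard conjectures for holomorphic symplectic varieties deformation equivalent to Hilbert schemes of K3 surfaces*, Compos. Math. 149 (2013); arXiv:1009.0413.

[Fo] J. Foster, *The Lefschetz standard conjectures for 4d-dimensional Kummer-type hyper-Kähler varieties*, arXiv:2512.04114.

[Ha] M. Haiman, *Hilbert schemes, polygraphs and the Macdonald positivity conjecture*, J. Amer. Math. Soc. 14 (2001).

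[Ho] E. Horikawa, *On deformations of holomorphic maps III*, Math. Ann. 222 (1976), 275–282.

[H1] D. Huybrechts, *Compact hyperkähler manifolds: basic results*, Invent. Math. 135 (1999); erratum, 152 (2003).

[H2] D. Huybrechts, *Fourier–Mukai transforms in algebraic geometry*, Oxford University Press, 2006.

[H3] D. Huybrechts, *A global Torelli theorem for hyperkähler manifolds (after M. Verbitsky)*, Astérisque 348 (2012).

[HL] D. Huybrechts, M. Lehn, *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press, 2010.

[Kl] S. Kleiman, *Algebraic cycles and the Weil conjectures*, in: Dix exposés sur la cohomologie des schémas, North-Holland, 1968.

[Kr] A. Krug, *Remarks on the derived McKay correspondence for Hilbert schemes of points and tautological bundles*, Math. Ann. 371 (2018).

[LL] E. Looijenga, V. Lunts, *A Lie algebra attached to a projective variety*, Invent. Math. 129 (1997).

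[M1] E. Markman, *A survey of Torelli and monodromy results for holomorphic-symplectic varieties*, in: Complex and differential geometry, Springer, 2011; arXiv:1101.4606.

[M2] E. Markman, *The Beauville–Bogomolov class as a characteristic class*, J. Algebraic Geom. 29 (2020).

[M3] E. Markman, *Rational Hodge isometries of hyper-Kähler varieties of $K3^{[n]}$-type are algebraic*, Compos. Math. 160 (2024); arXiv:2204.00516.

[Pl] D. Ploog, *Equivariant autoequivalences for finite group actions*, Adv. Math. 216 (2007).

[Ta] L. Taelman, *Derived equivalences of hyperkähler varieties*, Geom. Topol. 27 (2023); arXiv:1906.08081.

[To] Y. Toda, *Deformations and Fourier–Mukai transforms*, J. Differential Geom. 81 (2009).

[V1] M. Verbitsky, *Hyperholomorphic bundles over a hyperkähler manifold*, J. Algebraic Geom. 5 (1996).

[V2] M. Verbitsky, *Mapping class group and a global Torelli theorem for hyperkähler manifolds*, Duke Math. J. 162 (2013).
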